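# Finite-dimensional Nichols algebras of higher rank in twisted Yetter–Drinfeld categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite non-abelian group and $\Phi$ a 3-cocycle on $G$. B. Li classified the braided-indecomposable pairs of simple objects of ${}^G_G\mathcal{YD}^\Phi$ whose supports generate $G$ and whose Nichols algebra is finite-dimensional. We extend the classification to any number $n\ge3$ of simple objects. Besides the diagrams known for $\Phi=1$, there are two new infinite series, of types $A_n$ and $C_n$, and exceptional algebras of dimensions $2^{33}$, $2^{60}$ and $2^{84}$. All of them occur. As a consequence, the finite-dimensional Nichols algebras over all finite nilpotent groups with arbitrary 3-cocycles are determined.

## 1. Introduction

We work over $\mathbb C$. For a finite group $G$ and a normalized 3-cocycle $\Phi$, let $\mathcal C$ be the category of finite-dimensional objects of ${}^G_G\mathcal{YD}^{\Phi}$. We use the following notation.

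* $K_{V,W}=c_{W,V}c_{V,W}$ is the double braiding. When it is a scalar, we denote the scalar by $m(V,W)$. We write $V\perp W$ if $K_{V,W}=1$.
* For simple $V$, the *twist* $t(V)$ is the scalar by which $x\in\operatorname{supp}V$ acts on $V_x$.
* For a tuple $M=(M_1,\dots,M_n)$ of simple objects, $\mathcal B(M)=\mathcal B(\bigoplus M_i)$. The tuple is *generating* if its supports generate $G$. It is *connected* (or braided-indecomposable) if the graph joining $i\neq j$ whenever $M_i\not\perp M_j$ is connected.

### Previous results

For $\Phi=1$ and non-abelian $G$, Heckenberger and Vendramin classified the connected generating tuples with $\dim\mathcal B(M)<\infty$, for $n=2$ in [HV1] and for $n\ge3$ in [HV2]. The large-rank examples in their list had been constructed by Lentner [Le].

For abelian $G$ and arbitrary $\Phi$, Huang, Liu, Yang and Ye [HLYY] reduced the problem to Heckenberger's classification in diagonal type [He].

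For non-abelian $G$ and arbitrary $\Phi$, Li [L1] settled the case $n=2$, using the reflection theory of [LL, L2]. To my knowledge, the case $n\ge3$ was open.

### The types

A *doublet* is a simple object $V$ of dimension 2 whose support has two elements. These two elements commute. If $V_0,V_1$ are the homogeneous lines of $V$, then $K_{V,V}$ acts on $V_0\otimes V_1$ by a scalar $s(V)$. Two doublets $V,W$ are *linked* if their supports do not commute and
$$t(V)=t(W)=-1,\qquad K_{V,W}^2=1 .$$

Let $\Delta$ be one of the Dynkin diagrams $A_n$ $(n\ge2)$, $C_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6,E_7,E_8,F_4$. In the simply laced cases all vertices and roots count as short. On a double edge, $a_{ij}=-2$ when $i$ is the short end.

**Definition.** A tuple $M$ has *type* $\Delta(s)$ if, for some $q\neq1$ with $q^2=s$, the following hold.

1. $M_i\perp M_j$ for distinct non-adjacent vertices $i,j$.
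2. For short $i$, the object $M_i$ is a doublet with $s(M_i)=s$. Adjacent short vertices carry linked doublets.
3. For long $i$, we have $\dim M_i=1$, $t(M_i)=q$, and $m(M_i,M_j)=q^{-1}$ for every neighbour $j$.

Next let $\Gamma_3=\langle \nu,g,h\mid \nu^3=1,\ g\nu g^{-1}=\nu^{-1},\ h\text{ central}\rangle$. Let $Y,Z$ be simple objects whose supports generate a non-abelian group $H$. We call $(Y,Z)$ a *$\Gamma_3$-pair* if there is an epimorphism $\pi:\Gamma_3\to H$ such that $\pi^*\Phi$ is a coboundary, $\dim Y=3$, $\operatorname{supp}Y=\pi(g)^H$, $t(Y)=-1$, and one of the following holds.

* *First kind.* $Z$ is one-dimensional of degree $\pi(h)$, its twist is a primitive sixth root of unity, and $m(Y,Z)=t(Z)^{-1}$.
* *Second kind.* $Z$ is a doublet with support $\pi(\nu h)^H$, $t(Z)=-1$, and $K_{Y,Z}^2=1$.

**Definition.** Let $n=3$ and let $p$ be a primitive sixth root of unity. Suppose that
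$$\dim M_1=1,\qquad t(M_1)=p,\qquad m(M_1,M_2)=p^{-1},\qquad M_1\perp M_3 .$$
Then $M$ has *type* $\beta_3'$ if $(M_3,M_2)$ is a $\Gamma_3$-pair of the first kind with $t(M_2)=p$. It has *type* $\beta_3''$ if $(M_3,M_2)$ is a $\Gamma_3$-pair of the second kind with $s(M_2)=p^2$.

### Results

**Theorem 1.** *Let $G$ be finite and non-abelian, let $\Phi$ be arbitrary, and let $M$ be a connected generating tuple of $n\ge3$ simple objects of $\mathcal C$. Then $\mathcal B(M)$ is finite-dimensional if and only if, after renumbering, $M$ has type $\Delta(s)$, $\beta_3'$ or $\beta_3''$. In the last two cases $\dim\mathcal B(M)=6^6\,12^7$.*

**Theorem 2.** *A generating tuple of type $\Delta(s)$ exists for some $(G,\Phi)$ exactly for the entries filled in below, and then every $q\ne1$ with $q^2=s$ occurs. The entries are the dimensions of $\mathcal B(M)$.*

| $\Delta$ | $s=1$ | $s=-1$ | $s=\pm\mathrm i$ |
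|---|---|---|---|
| $A_n$ | $2^{n(n+1)}$ | $2^{3n(n+1)/2}$ | $2^{12}$ (only $n=2$) |
| $C_n$ | $2^{2n^2-n}$ | $2^{3n^2-n}$ | $2^{33}$ (only $n=3$) |
| $F_4$ | $2^{36}$ | $2^{60}$ | $2^{84}$ |
| $D_n$ | $2^{2n(n-1)}$ | – | – |
| $E_6,E_7,E_8$ | $2^{72},2^{126},2^{240}$ | – | – |

*The Cartan graph is standard of type $\Delta$. With $d=\operatorname{ord}(s)$, the $\mathbb N_0^n$-graded Hilbert series of $\mathcal B(M)$ is*
$$\prod_{\alpha>0}\frac{1-z^{2d\alpha}}{1-z^{\alpha}}\ \prod_{\alpha>0,\ \alpha\text{ short}}(1+z^\alpha).\tag{1}$$

The column $s=1$ and the types $\beta_3',\beta_3''$ have the diagrams of [HV2]. The entries with $s\ne1$ cannot occur for $\Phi=1$ (see §8), and those with $n\geq 3$ are new.

Theorem 2 also sharpens the rank-two result. The dimension given in [L1] as $64N_VN_{X_1}N_W$ takes exactly the values $2^6$, $2^9$ and $2^{12}$.

Section 9 treats nilpotent groups, with no hypothesis on the object. We do not treat a single simple object over a general group, a problem that is open even for $\Phi=1$.

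As in [HV2], we begin the necessity proof at a point of the Cartan graph whose Cartan matrix has finite type. We then replace cocycle computations by arguments with twists and double braidings.

## 2. Preliminaries

### 2.1. The category

Write ${}^xy=xyx^{-1}$. An object of $\mathcal C$ is a $G$-graded space with $a\cdot V_x=V_{{}^ax}$ and
$$a\cdot(b\cdot v)=\Phi_x(a,b)\,(ab)\cdot v\qquad(v\in V_x),$$
where the scalars $\Phi_x(a,b)$ are as in [L1, §2.1]. For central $x$,
$$\Phi_x(a,b)=\Phi(a,b,x)\,\Phi(x,a,b)\,\Phi(a,x,b)^{-1}.\tag{2}$$
On homogeneous tensors, $G$ acts diagonally up to nonzero scalars. The associators also act by nonzero scalars, and we suppress them.

The category is semisimple. The support of a simple object is a conjugacy class, and the invertible objects are the one-dimensional ones. Restricting to a subgroup that contains all supports under discussion changes neither braidings nor Nichols algebras.

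The braiding is $c(v\otimes w)=x\cdot w\otimes v$ for $v\in V_x$. Hence $K_{V,W}$ maps $V_x\otimes W_y$ onto $V_{x'}\otimes W_{y'}$, where
$$x'={}^{xy}x,\qquad y'={}^xy.\tag{3}$$
If $x,y$ do not commute, then $x'\ne x$ and $y'\neq y$. If they commute, then $K(v\otimes w)=y\cdot v\otimes x\cdot w$.

The hexagon axioms give
$$K_{A\otimes B,Y}=(1\otimes c_{Y,B})(K_{A,Y}\otimes1)(1\otimes c_{B,Y}).\tag{4}$$
In particular,
$$K_{A\otimes B,Y}=m(A,Y)\,(1\otimes K_{B,Y})\quad\text{if $K_{A,Y}$ is a scalar.}\tag{5}$$
Where defined, $m$ is symmetric and multiplicative, passes to subobjects, and satisfies $m(A^*,Y)=m(A,Y)^{-1}$. It is defined whenever $A$ is invertible and $Y$ is simple. For invertible $A$ we have $m(A,A)=t(A)^2$.

The maps $\vartheta_V(v)=x\cdot v$, for $v\in V_x$, form the standard ribbon structure [AC]. Thus $t(V^*)=t(V)$ and
$$\vartheta_{V\otimes W}=(\vartheta_V\otimes\vartheta_W)K_{V,W}.\tag{6}$$

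**Lemma 2.1.** *If $K_{V,Y}$ is a scalar, then each element of $\operatorname{supp}Y$ commutes with $\operatorname{supp}V$ and acts by a scalar on each $V_x$.*

*Consequently, suppose that $M$ is generating, $j\in J\subseteq\{1,\dots,n\}$, and $K_{M_j,M_k}$ is a scalar for all $k\notin J$. Then $M_j$ remains simple over the group generated by the supports indexed by $J$.*

*Proof.* The supports commute by (3). A tensor product of two invertible operators is scalar only if both factors are, which gives the first claim. Hence every graded subspace of $M_j$ is stable under the supports indexed by $k\notin J$. This gives the second claim. ∎

### 2.2. Reflections

Put $a_{ij}=-\max\{e:(\operatorname{ad}M_i)^eM_j\ne0\}$ for $i\ne j$. The reflection $R_iM$ has $M_i^*$ in position $i$ and $(\operatorname{ad}M_i)^{-a_{ij}}M_j$ in position $j\ne i$. We use three known results.

**(R1)** [LL; L2, Theorems 4.6 and 5.12]. If $\dim\mathcal B(M)<\infty$, then all iterated reflections of $M$ exist. They are tuples of simple objects, their Nichols algebras have the same dimension, $R_i^2M\cong M$, and they form a finite Cartan graph.

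**(R2)** [L2, Corollary 5.9, Lemma 5.10, Proposition 5.11]. Suppose that all iterated reflections exist and the Cartan graph is finite. Then there are simple objects $M_\beta$ of degree $\beta$, indexed by the positive real roots, such that $\mathcal B(M)\cong\bigotimes_\beta\mathcal B(M_\beta)$ as graded objects. If $w:N\to M$ is a morphism of the Weyl groupoid and $\beta=w\alpha_l$, then $M_\beta\cong N_l$. For $0\le e\le -a_{jk}$, the vector $\alpha_k+e\alpha_j$ is a root, with root object $(\operatorname{ad}M_j)^eM_k$. In particular, all nonzero adjoint objects are simple.

**(R3)** [HV2, Theorem 4.2]. A connected indecomposable finite Cartan graph has a point whose Cartan matrix is of finite type.

A reflection cannot enlarge the group generated by the supports, and it keeps a disconnected tuple disconnected. Since $R_i^2M\cong M$, reflections preserve the properties "generating" and "connected". Subtuples of a tuple with finite-dimensional Nichols algebra also have finite-dimensional Nichols algebras.

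On $V\otimes V\otimes W$ put $T=c_{V,V}\otimes1$ and $K=1\otimes K_{V,W}$. The recursion in [L1, Lemma 2.8], together with the identity $1-TKT+(1-K)T=(1+T)(1-KT)$, gives
$$(\operatorname{ad}V)W\cong\operatorname{Im}(1-K_{V,W}),\qquad(\operatorname{ad}V)^2W\cong\operatorname{Im}\big((1+T)(1-KT)(1-K)\big).\tag{7}$$

The combinatorial part of the next lemma is a special case of a result of Cuntz and Heckenberger [CH].

**Lemma 2.2.** *Let $\dim\mathcal B(M)<\infty$, let $i,j,k$ be distinct, and let $Z=(\operatorname{ad}M_j)^eM_k\neq0$. Then $M_i$ and $Z$ occur in two different positions of some iterated reflection of $M$.*

*Proof.* Put $\beta=\alpha_k+e\alpha_j$. A root in the plane spanned by $\alpha_i,\beta$ is an integer combination of them with coefficients of the same sign. So there is a linear form $f$ with $f(\alpha_i)=f(\beta)=1$ and $|f|\ge1$ on all roots: extend $f$ from the plane, and add a large multiple of a form that vanishes on the plane but on no other root.

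Start with $w=\mathrm{id}_M$. Whenever $f(w\alpha_l)<0$, compose $w$ on the right with the $l$-th simple reflection. Each step lowers by one the number of positive roots at the source on which $f\circ w$ is negative. We end with $w:N\to M$ such that $f(w\alpha_l)\ge1$ for all $l$.

The roots $\alpha_i,\beta$ are then nonnegative integer combinations of the $w\alpha_l$. Since $f$ takes the value 1 on them, each equals some $w\alpha_l$. Now apply (R2). ∎

### 2.3. The rank-two classification

We use the following part of [L1, Theorems 4.1, 7.1, 8.1 and §4.8].

**Theorem 2.3 (Li).** *Let $(V,W)$ be a connected generating pair over a finite non-abelian group, with $\dim\mathcal B(V\oplus W)<\infty$. Up to order, one of the following holds.*

1. *Both objects are doublets and $t(W)=-1$. Either $t(V)=-1$ and the Cartan type is $A_2$, or $t(V)^2=-1$, the Cartan type is $G_2$, and $(\operatorname{ad}V)^2W$ is a doublet of twist $t(V)$.*
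2. *$(V,W)$ is a $\Gamma_3$-pair.*
3. *The dimensions are $3$ and $2$, and $W$ has central support.*
4. *The dimensions and the support sizes are $2$ and $4$, and the elements of $\operatorname{supp}V$ act on $\operatorname{supp}W$ as $4$-cycles.*
5. *The dimensions are $1$ and $4$, and the Cartan type is $G_2$.*

*Moreover, every $\Gamma_3$-pair $(Y,Z)$ has $a_{YZ}=-2$ and $a_{ZY}=-1$.*

In the notation of [L1], our $\Gamma_3$-pairs of the first and second kind form the families $\mathcal P_4^\Phi$ and $\mathcal P_1^\Phi\cup\mathcal P_2^\Phi$. The translation is contained in [L1, §§7.4, 7.6]:

* The condition $\kappa_\Phi=1$ means that $\pi^*\Phi$ is a coboundary.
* The condition $\Delta_1=1$ means that $1-K$ has rank one on each homogeneous component of $Y\otimes Z$. Since $K$ exchanges two lines spanning such a component, this means $K^2=1$.
* The remaining parameter of $\mathcal P_1^\Phi\cup\mathcal P_2^\Phi$ has cube $\kappa_\Phi$.

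For a pair of the second kind, the elements of $\operatorname{supp}Z$ act on $\operatorname{supp}Y$ as 3-cycles.

## 3. Vanishing of the second adjoint object

In this section $V,W$ are simple. We compare components for the $G^3$-grading of $V\otimes V\otimes W$, a method used by Heckenberger and Vendramin in the untwisted case. Note that $T$ sends degree $(z,x,y)$ to $({}^zx,z,y)$. It fixes this degree only if $z=x$.

**Lemma 3.1.** *Suppose that $K_{V,W}$ is a scalar $r\ne1$. Then $(\operatorname{ad}V)W\cong V\otimes W$ and*
$$(\operatorname{ad}V)^2W\cong\operatorname{Im}\big((1+c_{V,V})(1-rc_{V,V})\big)\otimes W.$$
*The latter vanishes if and only if $\dim V=1$ and $t(V)\in\{-1,r^{-1}\}$.*

*Proof.* The formulas follow from (7). Suppose that $1+(1-r)c-rc^2=0$ on $V\otimes V$. If $0\ne u\in V_z\otimes V_x$ with $z\ne x$, then the bidegree of $cu$ differs from those of $u$ and $c^2u$. This is impossible, so the support of $V$ is a single point.

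Thus $c$ is $t(V)$ times the flip. The equation now forces the flip to be a scalar, so $\dim V=1$. The rest is immediate. ∎

**Lemma 3.2.** *Suppose that $(\operatorname{ad}V)W$ is simple and that $x\in\operatorname{supp}V$ and $y\in\operatorname{supp}W$ do not commute.*

*(a) We have $K_{V,W}^2=1$.*

*(b) If also $(\operatorname{ad}V)^2W=0$, then $\dim V_x=1$ and $t(V)=-1$. Moreover, conjugation by $y$ moves exactly two elements of $\operatorname{supp}V$, and these two commute.*

*Proof.* (a) By Schur's lemma and (7), $(K-\mu)(K-1)=0$ for some $\mu\neq0$. For $0\neq u\in V_x\otimes W_y$ we get $K^2u=(1+\mu)Ku-\mu u$. The left side is bihomogeneous, while $u$ and $Ku$ have different bidegrees. Hence $\mu=-1$.

(b) Let $x'$ be as in (3). Take $z\in\operatorname{supp}V$ not commuting with $y$, and put $\xi=v\otimes u$ with $0\ne v\in V_z$. By (7),
$$(1+T)(\xi-K\xi-KT\xi+KTK\xi)=0 .$$
The map $T$ preserves the third degree. The third degrees of $K\xi$ and $KT\xi$ are ${}^xy$ and ${}^zy$, and both differ from $y$. The part of third degree $y$ therefore reads
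$$\xi+T\xi+\zeta+T\zeta=0,$$
where $\zeta$ is either $0$ or $KTK\xi$. The first degrees of $\xi$, $T\xi$ and $KTK\xi$ are $z$, ${}^zx$ and ${}^zx'$.

Suppose that $z\ne x'$. A nonzero $\zeta$ then has a degree different from those of $\xi$ and $T\xi$. So neither $\zeta$ nor $T\zeta$ contributes in the degree of $T\xi$. It follows that $T\xi=-\xi$, and hence $z=x$.

Taking $z=x$, we see that $c=-1$ on $V_x\otimes V_x$. There $c$ is $t(V)$ times the flip, so $\dim V_x=1$ and $t(V)=-1$.

We have also shown that $y$ moves no element other than $x,x'$. Hence ${}^yx=x'$, and (3) becomes ${}^xx'=x'$. ∎

**Lemma 3.3.** *Suppose that the supports of $V,W$ commute, $V\not\perp W$, and $(\operatorname{ad}V)^2W=0$. Then $\operatorname{supp}V$ commutes with itself, and with $\operatorname{supp}Y$ for every $Y\perp W$.*

*Proof.* Choose $x,y$ with $K\ne1$ on $V_x\otimes W_y$. There $K$ is a tensor product of two diagonalizable operators. So it has an eigenvector $v\otimes w$ with eigenvalue $\mu\ne1$.

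Let $0\neq v'\in V_z$ with $z\ne x$, and put $\xi=v'\otimes v\otimes w$. By (7),
$$\xi+T\xi-KT\xi-TKT\xi=0 .$$
The two middle terms have the same degree, which differs from the degrees of the outer terms. Hence $KT\xi=T\xi$ and $T^2\xi=\xi$. The second equality gives ${}^zx=x$. The first gives
$$K(v'\otimes w)=v'\otimes w\qquad\text{for all }v'\in V_z,\ z\neq x.\tag{8}$$

Now let $a\in\operatorname{supp}Y$. By Lemma 2.1, $a\cdot w\in\mathbb Cw$, so $(a\cdot v)\otimes w$ is also a $\mu$-eigenvector of $K$. By (8), ${}^ax=x$. Conjugating $x$ gives both assertions for all of $\operatorname{supp}V$. ∎

## 4. Doublets

Let $V=V_0\oplus V_1$ be a doublet, with $t=t(V)$ and $s=s(V)$. Over the centralizer of its support, $V_0$ and $V_1$ are invertible objects of twist $t$, and $m(V_0,V_1)=s$. In $\mathcal C$ there are decompositions
$$V\otimes V=F\oplus L_\tau\oplus L_{-\tau}\quad(\tau^2=s),\qquad V\otimes V^*=\mathbf 1\oplus\chi_V\oplus E_V ,$$
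with the following summands.

* $F=V_0^{\otimes2}\oplus V_1^{\otimes2}$. On it $c$ acts by $t$.
* $L_{\pm\tau}$ are the eigenlines of $c$ in $V_0\otimes V_1\oplus V_1\otimes V_0$, with eigenvalues $\pm\tau$.
* $\mathbf 1\oplus\chi_V$ is the component of degree $1$. The group permutes the two terms of the coevaluation vector, so $\chi_V$ is the sign character of the action of $G$ on $\operatorname{supp}V$. By duality, $\chi_V\otimes V\cong V$.
* $E_V=V_0\otimes V_1^*\oplus V_1\otimes V_0^*$.

Computing over the centralizer gives
$$t(L_\tau)=m(L_\tau,V)=t^2s,\qquad\vartheta_{E_V}=t^2s^{-1},\tag{9}$$
and shows that the eigenvalues of $K_{E_V,V}$ are $(t^2s^{-1})^{\pm1}$.

If $t=-1$, homogeneous elements of $V$ square to zero in the Nichols algebra. Since $\operatorname{ad}$ is an action, it follows that
$$(\operatorname{ad}V_0)^2=(\operatorname{ad}V_1)^2=0.\tag{10}$$

**Lemma 4.1.** *Let $V$ be a doublet with $t(V)=-1$, and let $U$ be invertible with $r=m(U,V)\ne1$. Then $(\operatorname{ad}V)^2U$ is nonzero. It is simple if and only if $s=1$ or $r^2s=1$. It is then $L_\tau\otimes U$ with $\tau=1$ or $\tau=-r^{-1}$ respectively, and $(\operatorname{ad}V)^3U=0$.*

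*Proof.* By Lemma 3.1, $(\operatorname{ad}V)^2U$ is the sum of the $L_\tau\otimes U$ with $\tau^2=s$ and $\tau\notin\{-1,r^{-1}\}$. This proves everything except the last claim.

By (10), this object is spanned by $(\operatorname{ad}V_0)(\operatorname{ad}V_1)U$ and $(\operatorname{ad}V_1)(\operatorname{ad}V_0)U$. The group exchanges these two spaces. If the object is a line, it therefore equals both of them. By (10) it is then killed by $\operatorname{ad}V_0$ and by $\operatorname{ad}V_1$. ∎

Now let $V,W$ be doublets, and suppose that $g\in\operatorname{supp}V$ and $h\in\operatorname{supp}W$ do not commute. The element
$$\varepsilon={}^hg\,g^{-1}=h\,({}^gh)^{-1}$$
commutes with $g$ and $h$. Since $h$ exchanges $g$ and $\varepsilon g$, we have $\varepsilon^2=1$. The supports are $\{g,\varepsilon g\}$ and $\{h,\varepsilon h\}$. They are stable under conjugation, so $\varepsilon$ is central in $G$.

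The group permutes the four lines $V_a\otimes W_b$ transitively, and $K_{V,W}$ exchanges the two lines in each total degree. Hence
$$K_{V,W}^2\text{ is a scalar.}\tag{11}$$

**Lemma 4.2.** *Let $V,W$ be linked, and put $s=s(V)$.*

*(a) $X=(\operatorname{ad}V)W$ is a doublet linked to $V^*$, and $(\operatorname{ad}V)^2W=0$.*

*(b) For $L_\tau\subset V\otimes V$ we have $m(L_\tau,W)=-\tau^{-1}$. The object $V\otimes V\otimes W$ is a direct sum of copies of $L_{\pm\tau}\otimes W$.*

*(c) $E_V$ and $E_W$ have a common simple summand. We have $s(W)=s$ and $s^2=\Phi(\varepsilon,\varepsilon,\varepsilon)\in\{\pm1\}$. If $s^2=-1$, then $E_V$ is simple.*

*(d) If $Y$ is simple, $Y\perp W$, and the supports of $Y$ and $V$ commute, then $K_{V,Y}$ is a scalar.*

*Proof.* (a) By (7), $X$ is the $(-1)$-eigenspace of $K_{V,W}$. It is a doublet with support $\{gh,\varepsilon gh\}$, and $t(X)=-1$ by (6). By duality, $W$ is a summand of $V^*\otimes X$. By (6), $K_{V^*,X}$ acts on this summand by $-1$. Now (11) gives $K_{V^*,X}^2=1$.

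By transitivity, all four spaces $(\operatorname{ad}V_a)W_b$ are nonzero. So each homogeneous line of $X$ lies in the images of both $\operatorname{ad}V_0$ and $\operatorname{ad}V_1$. By (10), $(\operatorname{ad}V)X=0$.

(b) On $V\otimes V\otimes W$, the map $K$ changes the middle degree. It therefore maps $(L_\tau\oplus L_{-\tau})\otimes W$ isomorphically onto $F\otimes W$. This proves the second claim.

Let $\xi\in L_\tau\otimes W$. Since $T=-1$ on $F\otimes W$,
$$(TK)^2\xi=-TK^2\xi=-\tau\xi .$$
By (6), the twist of $V\otimes V\otimes W$ is $-(TK)^2$. So $L_\tau\otimes W$ has twist $\tau$. By (6) and (9), this twist also equals $-\tau^2m(L_\tau,W)$.

(c) Since $V\otimes W$ is not simple, duality gives
$$\dim\operatorname{Hom}(V\otimes V^*,W\otimes W^*)=\dim\operatorname{End}(V\otimes W)\ge2 .$$
We have $\chi_V(g)=1$ and $\chi_W(g)=-1$, so the components of degree $1$ contribute only one dimension. Hence $E_V$ and $E_W$ have a common simple summand $b$. By (9), $s(V)=t(b)^{-1}=s(W)$.

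The object $E_V$ has degree $\varepsilon$, and $\varepsilon$ acts on it by $s^{-1}$. By (2), $s^{-2}=\Phi(\varepsilon,\varepsilon,\varepsilon)$. The cocycle identity at $(\varepsilon,\varepsilon,\varepsilon,\varepsilon)$ shows that this value is $\pm1$.

If $E_V$ is not simple, then $b$ is invertible, so $b\perp V\otimes V^*$. In particular $1=m(b,b)=s^{-2}$.

(d) Since $\chi_V\otimes V\cong V$, either $E_V=b$ or $E_V\cong b\oplus(\chi_V\otimes b)$. We have $b\perp Y$ because $b\subset W\otimes W^*$. We have $\chi_V\perp Y$ because the supports of $V$ and $Y$ commute. Hence $V\otimes V^*\perp Y$.

The conclusion is now standard (cf. [DGNO, §3.3]). By (4),
$$K_{V,Y}\otimes1_{V^*}=1_V\otimes K_{Y,V^*}^{-1}.$$
Take the partial trace over $V^*$ and apply Schur's lemma to $Y$. ∎

**Lemma 4.3.** *Let $W,W'$ both be linked to $V$, with $W\perp W'$.*

*(a) We have $(\operatorname{ad}V)W\perp(\operatorname{ad}V)W'$.*

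*(b) If $s(V)\ne1$, then $E_W$ and $E_{W'}$ have no common simple summand.*

*Proof.* (a) By Lemma 4.2(b), $V\otimes W\otimes V\otimes W'$ is a direct sum of objects $L_\tau\otimes W\otimes W'$ with $\tau^2=s(V)$. Each has twist $\tau^2(-1)^2(-\tau^{-1})^2=1$. The two adjoint objects have twist $-1$, so (6) shows that their double braiding is the identity.

(b) A summand $b$ of $E_W$ satisfies $b\perp W'$. But the eigenvalues of $K_{E_{W'},W'}$ are $s(V)^{\pm1}\ne1$. ∎

## 5. Tuples of type $\Delta(s)$

**Proposition 5.1.** *A tuple $M$ of type $\Delta(s)$ has the Cartan matrix of $\Delta$, and every $R_iM$ has type $\Delta(s)$ with the same $q$. The Hilbert series of $\mathcal B(M)$ is (1).*

*Proof.* Lemmas 3.1, 4.1 and 4.2(a) give the Cartan matrix. Put $M'=R_iM$. We first check the conditions involving only $i$ and its neighbours.

*Suppose that $i$ is long.* For a neighbour $j$ we have $M_j'=M_i\otimes M_j$. This object is invertible or a doublet according as $M_j$ is, and
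$$t(M_j')=q\,q^{-1}t(M_j)=t(M_j),\qquad m(M_i^*,M_j')=q^{-2}q=q^{-1}.$$
For two distinct neighbours $j,k$ we get $m(M_j',M_k')=q^2q^{-1}q^{-1}=1$.

*Suppose that $i$ is short*, and put $V=M_i$. Lemmas 4.2(a) and 4.3(a) give the conditions for the short neighbours. There is at most one long neighbour $U$. By Lemma 4.1 it is replaced by $U'=L_{-q}\otimes U$. By (9),
$$t(U')=q^2\cdot q\cdot q^{-2}=q,\qquad m(U',V)=q^2q^{-1}=q .$$
Hence $m(U',V^*)=q^{-1}$. For a short neighbour $W$ of $V$, Lemma 4.2(b) gives $m(U',W)=q^{-1}$. Therefore $U'\perp V\otimes W$, and so $U'\perp(\operatorname{ad}V)W$.

Now let $k\ne i$ be a non-neighbour of $i$. Then $M_k'=M_k$ and $M_i^*\perp M_k$. For a neighbour $j$ of $i$, the object $M_j'$ lies in some $M_i^{\otimes e}\otimes M_j$. By (5), $K_{M_j',M_k}$ is the restriction of $1\otimes K_{M_j,M_k}$. So a scalar double braiding keeps its value, and an involutive one stays involutive.

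If $M_j,M_k$ are linked, then no element of one support commutes with any element of the other. The same holds for $M_j',M_k$, because the supports of $M_i$ and $M_k$ commute.

Finally, at least one short vertex keeps its object or has it replaced by the dual. By Lemma 4.2(c), the parameter $s$ is unchanged at all short vertices. Thus $M'$ has type $\Delta(s)$.

It follows that all iterated reflections exist and that the Cartan graph is standard of type $\Delta$. By Lemma 4.2(c), $s$ has finite order $d$, and then $q$ has order $2d$. We apply (R2).

For a long root, the root object is a line of twist $q$. Its Nichols algebra has Hilbert series $(1-z^{2d})/(1-z)$.

For a short root, the root object is a doublet of twist $-1$ with parameter $s$. Over its abelian support group it has diagonal type, with vertex labels $-1,-1$ and edge label $s$. By [HLYY, Proposition 2.11], its Nichols algebra has the Hilbert series of the ordinary Nichols algebra with this diagram. That is an exterior algebra if $s=1$, and otherwise has type $A_2$ with root vectors of heights $2,d,2$. In both cases the series is
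$$(1+z)^2\,\frac{1-z^{2d}}{1-z^2}=(1+z)\,\frac{1-z^{2d}}{1-z}.$$
Multiplying over the positive roots gives (1). ∎

## 6. The types $\beta_3'$ and $\beta_3''$

We use the following consequences of [HV2, Theorem 2.5 and the tables in its introduction]. Let $\Phi=1$, let the group be non-abelian but possibly infinite, and let $M$ be connected and generating with $n\ge3$.

If $\mathcal B(M)$ is finite-dimensional, then either all $\dim M_i\le2$ and $\dim\mathcal B(M)$ is a power of 2, or $M$ has *skeleton* $\beta_3'$ or $\beta_3''$ after renumbering. Every tuple with one of these two skeletons has $\dim\mathcal B(M)=6^6\,12^7$.

Having one of these skeletons means that $n=3$ and that, for a primitive sixth root of unity $p$,
$$\dim M_1=1,\quad t(M_1)=p,\quad m(M_1,M_2)=p^{-1},\quad M_1\perp M_3,$$
$$\dim M_3=|\operatorname{supp}M_3|=3,\quad a_{12}=a_{23}=-1,\quad a_{32}=-2,$$
together with the following.

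* For $\beta_3'$: $\dim M_2=1$, $t(M_2)=p$, $m(M_2,M_3)=p^{-1}$ and $a_{21}=-1$.
* For $\beta_3''$: $M_2$ is a doublet whose support $\{x,x'\}$ does not commute with $\operatorname{supp}M_3$, the element $x'x^{-1}$ acts on $(M_2)_x$ by $-p$, and $a_{21}=-2$.

For an untwisted doublet $V$ with support $\{x,x'\}$, the element $x'$ acts on $V_x$ by the same scalar as $x$ does on $V_{x'}$. So if $x'x^{-1}$ acts on $V_x$ by $\lambda$, then
$$s(V)=t(V)^2\lambda^2.\tag{12}$$

**Proposition 6.1.** *Let $M$ be connected and generating, with $n\geq3$. Suppose that $M_1,\dots,M_{n-2}$ are invertible and that $(M_n,M_{n-1})$ is a $\Gamma_3$-pair.*

*(a) If $M$ has type $\beta_3'$ or $\beta_3''$, then $\dim\mathcal B(M)=6^6\,12^7$.*

*(b) If $\dim\mathcal B(M)<\infty$, then $M$ and all its iterated reflections have type $\beta_3'$ or $\beta_3''$ after renumbering.*

*Proof.* We lift and untwist, as in [HLYY] and [L1, §7.6]. Extend the map $\Gamma_3\to H$ to an epimorphism
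$$\pi:\tilde G=\Gamma_3\times\mathbb Z^{n-2}\to G$$
by sending the free generator $z_k$ to the central degree of $M_k$.

We claim that $\Psi=\pi^*\Phi$ is a coboundary. For any group $\Gamma$ and an infinite cyclic group $\langle z\rangle$, the Künneth formula gives
$$H_3(\Gamma\times\langle z\rangle,\mathbb Z)=H_3(\Gamma,\mathbb Z)\oplus\big(H_2(\Gamma,\mathbb Z)\times[z]\big).$$
The cross product sends $[a|b]$ to $[a|b|z]-[a|z|b]+[z|a|b]$. By (2), a 3-cocycle $\Psi$ takes the value $\Psi_z(a,b)$ on this chain. Since $\mathbb C^\times$ is divisible, $\Psi$ is a coboundary as soon as $\Psi|_\Gamma$ and $\Psi_z|_\Gamma$ are coboundaries.

In our case $\Psi|_{\Gamma_3}$ is a coboundary by hypothesis. Each $\Psi_{z_k}$ is a coboundary because it has the one-dimensional projective representation $M_k$. Adjoining the $z_k$ one at a time proves the claim.

Consider the finite-dimensional objects over $(\tilde G,\Psi)$ whose action factors through $\pi$. They are closed under tensor products, duals and subobjects. Pushing the grading forward along $\pi$ is a braided tensor functor from their category to $\mathcal C$. A trivialization of $\Psi$ turns them into ordinary Yetter–Drinfeld modules over $\tilde G$, with the same gradings. Both operations preserve dimensions, twists, double braidings, Nichols algebras and reflections.

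The map $\pi$ is injective on $[\tilde G,\tilde G]=\langle\nu\rangle$, hence on each conjugacy class. Lift the supports of $M$ to the classes of $z_k$, of $h$ or $\nu h$, and of $g$. After untwisting, this gives an ordinary connected generating tuple $\tilde M$ over $\tilde G$ corresponding to $M$.

(a) Lemmas 3.1 and 4.1 and Theorem 2.3 show that $\tilde M$ has the Cartan matrix required by the skeleton. In type $\beta_3''$ we have $x'x^{-1}=\nu^{\pm1}$, so $\lambda^3=1$. By (12), $\lambda^2=p^2$, and therefore $\lambda=-p$. Thus $\tilde M$ has the corresponding skeleton, and [HV2] gives the dimension.

(b) The tuple $\tilde M$ has a three-dimensional member, so $n=3$ and $\dim\mathcal B(\tilde M)=6^6\,12^7$. Every iterated reflection $\tilde N$ of $\tilde M$ has a Nichols algebra of this dimension. So $\tilde N$ has skeleton $\beta_3'$ or $\beta_3''$ after renumbering.

Let $N$ be the corresponding reflection of $M$. It satisfies the required conditions involving $N_1$. By Lemma 2.1, $N_3$ and $N_2$ remain simple over the group generated by their supports. That group is non-abelian, since together with one central element it generates $G$.

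We have $\dim N_3=3$, and $N_2$ is invertible or a doublet. By Theorem 2.3, $(N_3,N_2)$ is a $\Gamma_3$-pair. If it is of the first kind, then $t(N_2)=p$. If it is of the second kind, then $s(N_2)=p^2$ by (12). ∎

## 7. Proof of Theorem 1

Propositions 5.1 and 6.1(a) prove sufficiency. For necessity we need one more lemma.

**Lemma 7.1.** *Let $V,W$ be linked, with $s=s(V)$. Let $U$ be invertible, with $U\perp W$ and $r=m(U,V)\ne1$. Suppose that $\dim\mathcal B(W\oplus V\oplus U)<\infty$.*

*(a) We have $r^2s=1$.*

*(b) If $t(U)=-1$, then $r=-1$.*

*Proof.* (a) By (R2) and Lemma 4.1, we may assume $s=1$. Reflecting at $V$ gives $(X,V^*,U')$, where $X=(\operatorname{ad}V)W$ and $U'=L_1\otimes U$. By (9) and Lemma 4.2(b),
$$m(U',V)=r,\qquad m(U',W)=-1,\qquad m(U',X)=-r .$$
By Lemma 2.2, the objects $X$ and $(\operatorname{ad}U')V^*\cong U'\otimes V^*$ occur together in a reflected tuple. Their supports do not commute, so their double braiding is an involution by Lemma 3.2(a). By (5), this double braiding is $-r(1\otimes K_{V^*,X})$, whose square is $r^2$. Hence $r^2=1$.

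(b) Suppose that $r\ne-1$. Reflecting at $U$ gives $(W,V',U^*)$. Here $V'=U\otimes V$ is a doublet of twist $r$, and $m(U^*,V')=r^{-1}$.

Apply Theorem 2.3 to $(V',W)$, over the group generated by their supports. It shows that $r^2=-1$ and that $Z=(\operatorname{ad}V')^2W$ is a doublet of twist $r$. Thus $m(U^*,Z)=r^{-2}=-1$.

By Lemma 2.2, $Z$ and $U^*$ occur together in a reflected tuple. By (R2) and Lemma 3.1, the object
$$(\operatorname{ad}Z)^2U^*\cong\operatorname{Im}\big((1+c_{Z,Z})^2\big)\otimes U^*$$
is simple or zero. But $1+c_{Z,Z}$ is invertible on the summand $F$ of $Z\otimes Z$ and on at least one of $L_{\pm\tau}$. This is a contradiction. ∎

Now let $M$ be as in Theorem 1, with $\dim\mathcal B(M)<\infty$. By Propositions 5.1 and 6.1, the list in Theorem 1 is closed under reflections. By (R1) and (R3), we may therefore assume that the Cartan matrix of $M$ has finite type.

Since $n\ge3$, the Dynkin diagram is a tree in which all edges are simple, except possibly one double edge. Put $\mathcal O_i=\operatorname{supp}M_i$.

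**Step 1. On a simple edge $ij$, either both supports are central, or $M_i,M_j$ are linked doublets.**

Every $k\ne i,j$ satisfies $M_k\perp M_i$ or $M_k\perp M_j$. If $\mathcal O_i$ and $\mathcal O_j$ commute, then Lemmas 2.1 and 3.3 show that $\mathcal O_i$ commutes with every $\mathcal O_k$. So $\mathcal O_i$ is central, and by symmetry so is $\mathcal O_j$.

Otherwise choose non-commuting $x\in\mathcal O_i$ and $y\in\mathcal O_j$, and apply Lemma 3.2 in both orders. The element $y$ moves exactly two elements $x,x'$ of $\mathcal O_i$, and they commute. The element $x$ moves exactly two elements $y$ and $y'={}^xy$ of $\mathcal O_j$, and they commute. Conjugating by $x$, we see that $y'$ also moves exactly $x,x'$.

An element of $G$ that commutes with $y$ stabilizes $\{x,x'\}$. An element that commutes with $x$ stabilizes $\{y,y'\}$, hence also $\{x,x'\}$. Every element of every $\mathcal O_k$, including $k=i,j$, commutes with $x$ or with $y$. Therefore $\mathcal O_i=\{x,x'\}$, and likewise $\mathcal O_j=\{y,y'\}$. By Lemma 3.2, $M_i,M_j$ are linked doublets.

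**Step 2. Suppose that no simple edge is linked.**

Since $G$ is non-abelian, Step 1 shows that some vertex lies on no simple edge. So the diagram is a path $1,\dots,n$ whose last edge is double, and $\mathcal O_k=\{z_k\}$ is central for $k<n$.

By Lemma 2.1, $M_1$ is simple over $\langle z_1,z_2\rangle$. The element $z_1$ acts on it by a scalar, so any eigenline of $z_2$ is a subobject over this group. Thus $\dim M_1=1$. Applying Lemma 3.1 along the simple edges shows that $M_2,\dots,M_{n-1}$ are invertible.

By Lemma 2.1, $M_n$ remains simple over the non-abelian group $\langle z_{n-1},\mathcal O_n\rangle$. The pair $(M_n,M_{n-1})$ has Cartan type $B_2$ and an invertible member. By Theorem 2.3 it is a $\Gamma_3$-pair. Proposition 6.1(b) completes this case.

**Step 3. Suppose that some simple edge is linked.**

Let $S$ be a connected component, with $|S|\ge2$, of the graph formed by the linked edges. By Lemma 4.2(c), the doublets in $S$ have a common parameter $s$. If $S$ contains every vertex, then $M$ has type $\Delta(s)$ with $\Delta$ simply laced.

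Otherwise, let $ij$ be any edge with $i\in S$ and $j\notin S$. Put $V=M_i$, and let $W$ be the object at a neighbour of $i$ in $S$. Then $W\perp M_j$.

*We claim that $\mathcal O_i$ and $\mathcal O_j$ commute.* Suppose not. By Step 1, the edge $ij$ is double. Write $\mathcal O_i=\{g,\varepsilon g\}$, where $\varepsilon$ is the central involution attached to $(V,W)$. The centralizer of $g$ is normal of index two, so it contains no element of $\mathcal O_j$. Hence $g$ acts on $\mathcal O_j$ by the involution $y\mapsto\varepsilon y$.

Let $H=\langle\mathcal O_i,\mathcal O_j\rangle$. The doublet $V$ is simple over $H$. If $j$ is a leaf, then $M_j$ is simple over $H$ by Lemma 2.1. If not, then $j$ lies on a simple edge, so $M_j$ is a doublet by Step 1 and is again simple over $H$.

Thus Theorem 2.3 applies to $(V,M_j)$, which has Cartan type $B_2$ and non-commuting supports. It says that $g$ acts on $\mathcal O_j$ as a 3-cycle or a 4-cycle. This contradiction proves the claim.

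By Lemma 4.2(d), $K_{V,M_j}$ is a scalar $r\neq1$. Since $\dim V=2$, Lemma 3.1 gives $a_{ij}=-2$. Hence $a_{ji}=-1$, and Lemma 3.1 shows that $U=M_j$ is invertible with $t(U)\in\{-1,r^{-1}\}$. Put $q=r^{-1}$. By Lemma 7.1,
$$t(U)=q\ne1,\qquad q^2=s .$$

So the double edge is the only edge leaving $S$, and $S$ is the set of short vertices. Since $|S|\ge2$, the diagram is $C_n$ or $F_4$. In the first case $M$ has type $C_n(s)$.

In the case $F_4$, let $U_1$ be the object at the remaining vertex. It is invertible by Lemma 3.1. Put $\mu=m(U,U_1)\ne1$.

*We show that $\mu=q^{-1}$.* For $q\ne-1$ this is Lemma 3.1. For $q=-1$, reflect at $U$. The doublet $U\otimes V$ is linked to $W$, with parameter $s=1$, and
$$U\otimes U_1\perp W,\qquad m(U\otimes U_1,U\otimes V)=-\mu .$$
If $\mu\ne-1$, then Lemma 7.1(a) gives $\mu^2=1$, a contradiction.

*We show that $t(U_1)=q$.* By Lemma 3.1, $t(U_1)\in\{-1,q\}$. If $t(U_1)=-1$, reflect at $U_1$. This replaces $U$ by $U_1\otimes U$, which has twist $-1$ and the same double braidings with $V$ and $W$ as $U$. Lemma 7.1(b) gives $q=-1$. So $t(U_1)=q$ in every case, and $M$ has type $F_4(s)$. ∎

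## 8. Proof of Theorem 2

### Restrictions on $s$

By Lemma 4.2(c), $s^4=1$. Suppose that $s\ne1$, and let $V$ be the object at a short vertex. By Lemmas 4.2(c) and 4.3(b), distinct short neighbours determine distinct simple summands of the two-dimensional object $E_V$.

So a short vertex has at most two short neighbours, which excludes types $D$ and $E$. If $s^2=-1$, then $E_V$ is simple and there is at most one short neighbour. This leaves only $A_2$, $C_3$ and $F_4$.

If $\Phi=1$, then (12) and $\varepsilon^2=1$ force $s=1$.

Proposition 5.1 gives (1), and evaluating (1) at $z=1$ gives the table. Here $C_n$ has $n(n-1)$ short and $n$ long positive roots, and $F_4$ has twelve of each.

### A reduction for existence

It suffices to find, over some finite $(G_0,\Phi_0)$, doublets $V_i$ indexed by the short vertices such that:

* adjacent doublets have non-commuting supports;
* distinct non-adjacent doublets satisfy $V_i\perp V_j$;
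* $E_{V_i}$ has twist $s^{-1}$ for some $i$.

Indeed, put $V_j=\mathbf 1$ for long $j$. Twists in $\mathcal C$ are roots of unity, since $\Phi$ is cohomologous to a cocycle with values in roots of unity. By (6), so are the scalars in (11).

Over $A=(\mathbb Z/\ell)^n$ with $\ell$ sufficiently divisible, there are ordinary one-dimensional Yetter–Drinfeld modules $P_1,\dots,P_n$ for which $t(P_i)$ and $m(P_i,P_j)$, $i<j$, are arbitrary prescribed roots of unity. Put $M_i=V_i\boxtimes P_i$ over $G_0\times A$. Then
$$t(M_i)=t(V_i)\,t(P_i),\qquad K_{M_i,M_j}=m(P_i,P_j)\,K_{V_i,V_j}.$$
So we can impose all the conditions on twists and double braidings in the definition of $\Delta(s)$, for any permitted $q$. Since $E_{M_i}\cong E_{V_i}$, formula (9) and Lemma 4.2(c) give $s(M_i)=s$ at all short vertices.

Finally, restrict to the group generated by the supports. Each doublet stays simple, because it has a neighbour with non-commuting support.

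### The case $s=1$

Let $G_0$ be the central extension of an elementary abelian 2-group by $\langle\varepsilon\rangle\cong\mathbb Z/2$, with generators $g_i$ indexed by the short vertices, in which $g_i^2=1$ and $[g_i,g_j]$ is $\varepsilon$ for adjacent vertices and $1$ otherwise. Take $\Phi_0=1$, and let $V_i$ be the permutation module on the class of $g_i$. The three conditions hold.

### The case $s=\pm\mathrm i$

Here two doublets suffice. Let $G_0$ be the quaternion group $Q_8$, with central involution $\varepsilon$. Let $\Phi_0$ represent a generator of
$$H^3(Q_8,\mathbb C^\times)\cong H^4(Q_8,\mathbb Z)\cong\mathbb Z/8 .$$
This is a periodicity class, so it restricts to a generator on every subgroup [Br, VI.9]. In particular $\Phi_0(\varepsilon,\varepsilon,\varepsilon)=-1$.

Choose simple objects $V_1,V_2$ supported on two different non-central classes. The centralizers are cyclic, so both objects are doublets. Their supports do not commute. After they are made linked as above, Lemma 4.2(c) gives $s^2=-1$. Complex conjugation of all the data gives the other sign of $s$.

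### The case $s=-1$

Now the short vertices form a path $1,\dots,k$ with $k\ge2$. Let $\mathcal I$ be a braided Ising category [DGNO, Appendix B]. Its simple objects $\mathbf 1,\psi,\sigma$ satisfy
$$\psi^2=\mathbf 1,\quad\psi\sigma=\sigma,\quad\sigma^2=\mathbf 1\oplus\psi,\qquad c_{\psi,\psi}=-1,\quad K_{\psi,\sigma}=-1 .$$
In $\mathcal I^{\boxtimes(k+1)}$, write $\psi_a,\sigma_a$ for the objects of the $a$-th factor, $0\le a\le k$. Put $Y_i=\sigma_{i-1}\sigma_i$, and let $\mathcal D$ be the fusion subcategory generated by $Y_1,\dots,Y_k$. Each $Y_i$ is simple of dimension 2, and $Y_i\perp Y_j$ for $|i-j|\ge2$. Moreover,
$$Y_i\otimes Y_i^*=\mathbf 1\oplus\psi_{i-1}\psi_i\oplus\psi_{i-1}\oplus\psi_i.\tag{13}$$

The products of an even number of the $\psi_a$ have trivial self-braiding. They therefore span a Tannakian subcategory $\mathcal E\subset\mathcal D$. De-equivariantization [DGNO, §4; EGNO, §8.23] gives a surjective tensor functor $Q:\mathcal D\to\mathcal D_{\mathcal E}$ onto a fusion category. It lifts to a braided tensor functor $\tilde Q$ into the Drinfeld centre of $\mathcal D_{\mathcal E}$, and
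$$\operatorname{Hom}(QX,QY)\cong\bigoplus_{e\in\operatorname{Irr}\mathcal E}\operatorname{Hom}(X,e\otimes Y).$$

Exactly two simple objects of $\mathcal E$ fix $Y_i$, namely $\mathbf 1$ and $\psi_{i-1}\psi_i$. So $Q(Y_i)$ is a sum of two non-isomorphic simple objects. Their total dimension is 2, so both are invertible.

Hence $\mathcal D_{\mathcal E}$ is generated by invertible objects, that is, it is pointed. Its centre is a twisted Yetter–Drinfeld category over a finite group $G_0$. The object $V_i=\tilde Q(Y_i)$ has dimension 2 and a two-element support, and $V_i\perp V_j$ for $|i-j|\ge2$.

As in §4, the component of degree $1$ of $V_i\otimes V_i^*$ is the permutation representation on $\operatorname{supp}V_i$. By (13), its sign character is $\tilde Q(\psi_{i-1}\psi_i)$. This object has double braiding $-1$ with $V_{i\pm1}$. So the elements of $\operatorname{supp}V_{i\pm1}$ exchange the two elements of $\operatorname{supp}V_i$.

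Thus the $V_i$ are doublets, and adjacent ones have non-commuting supports. Finally, $E_{V_i}=\tilde Q(\psi_{i-1})\oplus\tilde Q(\psi_i)$ is a sum of two lines with self-braiding $-1$, so it has twist $-1$. The three conditions hold with $s=-1$. ∎

## 9. Nilpotent groups

Let $G$ be finite and nilpotent, and let $V\in\mathcal C$ be arbitrary. Restrict $V$ to the group generated by its support and decompose it into simple objects. Split the resulting tuple into its connected components. By Lemma 2.1, each component is a connected generating tuple over its own support group.

**Corollary 3.** *The Nichols algebra $\mathcal B(V)$ is finite-dimensional if and only if each component is one of the following:*

1. *a tuple of diagonal type over an abelian group, whose diagram is that of a finite-dimensional ordinary Nichols algebra (classified in [He]);*
2. *a pair from the list in [L1];*
3. *a tuple of type $\Delta(s)$ with $n\ge3$.*

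*Proof.* By [L1, Lemma 2.6], $\mathcal B(V)$ is the tensor product of the Nichols algebras of the components. Components with abelian support group are covered by [HLYY, Theorem 0.1 and Proposition 2.11].

A nilpotent group generated by one conjugacy class has cyclic abelianization, so it is cyclic. Every other component therefore has at least two members, and [L1] or Theorem 1 applies to it. The types $\beta_3'$ and $\beta_3''$ do not occur, because a non-abelian quotient of $\Gamma_3$ is not nilpotent. ∎
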